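\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Young's squishing identity, two steps at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Young's theorem that a specialization of the $\bbZ_2\times\bbZ_2$ partition function of an even-sided box is a perfect square. When lattice paths are read two steps at a time, the pairs of steps that turn a corner cancel, and the path matrix splits into two equal blocks.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove an identity for colored plane partitions which Young~\cite{Young} obtained by ``squishing'' the honeycomb lattice. We use the standard encoding of plane partitions by nonintersecting paths, followed by one cancellation between two terms. First we recall the identity and its origin.

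\begin{definition}
A \emph{3D Young diagram} is a finite subset of $(\bbZ_{\geq 0})^3$ which is closed downwards in the coordinatewise order. Its elements are its \emph{boxes}. We write $\PP(a,b,c)$ for the set of diagrams whose boxes $(i,j,k)$ all satisfy $i<a$, $j<b$, $k<c$.
\end{definition}

Whenever boxes are given weights, a diagram is weighted by the product over its boxes.

\begin{definition}
The \emph{$\bbZ_2\times\bbZ_2$ weighting} gives the box $(i,j,k)$ the weight $p$, $q$, $r$ or $s$ according as $(i-k,\,j-k)$ is congruent to $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ modulo $2$. The total weight of $\PP(a,b,c)$ is denoted by $Z^{a,b,c}(p,q,r,s)$. Its \emph{monochromatic} version is $Z^{a,b,c}(p)=\sum_{\pi\in\PP(a,b,c)}p^{|\pi|}$.
\end{definition}

As $a,b,c\to\infty$, the polynomial $Z^{a,b,c}(p)$ tends to MacMahon's series $\prod_{n\geq1}(1-p^n)^{-n}$ \cite{MacMahon}. The four-variable polynomial tends to a series $Z_{\bbZ_2\times\bbZ_2}(p,q,r,s)$ which, up to signs, is the Donaldson--Thomas partition function of the orbifold $\bbC^3/(\bbZ_2\times\bbZ_2)$. The product formula for this series~\cite{YoungBryan} collapses at $q=r=s=-1$:
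\begin{equation}
\label{eqn:limit}
Z_{\bbZ_2\times\bbZ_2}(p,-1,-1,-1)=\prod_{n\geq1}\bigl(1-(-p)^n\bigr)^{-2n}.
\end{equation}
The main theorem of~\cite{Young} explains this by an identity for finite boxes,
\begin{equation}
\label{eqn:main}
Z^{2a,2b,2c}(p,-1,-1,-1)=\bigl(Z^{a,b,c}(-p)\bigr)^2 .
\end{equation}

Young's proof maps dimer configurations on a large hexagon to double dimer configurations on a small one. It sums over the lifts of each loop by means of $4\times4$ transfer matrices and the turning number of the loop, and it controls the resulting sign by a separate lemma on the parity of the number of components. Foster and Young~\cite{FosterYoung} later extended the squish map to general $2$-periodic weights, using Kenyon's $\mathrm{SL}_2$ double dimer model, and revisited this specialization there. Their treatment also goes through products of matrices around loops.

The proof below needs no double dimers, loops or parity lemma. The only result it quotes is the Lindstr\"om--Gessel--Viennot lemma. Section~\ref{sec:paths} is standard material, written out to fix the weights, and the argument proper is Lemma~\ref{lemma:blocks}.

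The closest earlier argument we know is the proof of Littlewood's factorization of Schur functions such as $s_\lambda(x_1,-x_1,\dots,x_m,-x_m)$, in which a Jacobi--Trudi matrix splits into blocks by residue classes. See \cite[\S7.3]{Littlewood} and \cite[I.5, Example 24]{Macdonald}, and \cite{Kumar} for a flagged version. In the usual dictionary, Schur functions describe box weights that depend on $i-j$ alone, which those in~\eqref{eqn:main} do not. Our observation is that the cancellation behind the splitting is local, and involves only the boxes with $i-j$ odd.

\section{Paths and their weightings}
\label{sec:paths}

Our paths lie in $\bbZ^2$ and take east steps $E=(1,0)$ and south steps $S=(0,-1)$.

\begin{definition}
A \emph{step weighting} is a function $u$ from $\bbZ^2$ to the nonzero Laurent monomials. The east step leaving $(x,y)$ has weight $u(x,y)$, every south step has weight $1$, and a path is weighted by the product over its steps. The \emph{induced weighting} of boxes is
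\[
w_u(i,j,k)=\frac{u(i-k,\,j-k+1)}{u(i-k,\,j-k)}.
\]
The \emph{path matrix} $G_u^{a,b,c}$ has rows and columns indexed by $0,\dots,c-1$. Its $(k,l)$ entry is the total weight of the paths from $A_k=(-k,\,b-k)$ to $B_l=(a-l,\,-l)$.
\end{definition}

The Lindstr\"om--Gessel--Viennot lemma~\cite{Lindstrom,GesselViennot} applies to any finite acyclic directed graph with edge weights in a commutative ring. It states that the determinant of the matrix of total path weights from $A_k$ to $B_l$ equals
\[
\sum_\sigma \operatorname{sgn}(\sigma)\sum_{(P_k)}\ \prod_k \operatorname{weight}(P_k),
\]
where $\sigma$ runs over permutations and $(P_k)$ over families of pairwise vertex-disjoint paths $P_k\colon A_k\to B_{\sigma(k)}$. The following consequence is well known.

\begin{lemma}
\label{lemma:det}
For every step weighting $u$,
\[
\sum_{\pi\in\PP(a,b,c)}w_u(\pi)=\frac{\det G_u^{a,b,c}}{N_u^{a,b,c}},
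\qquad\text{where}\quad
N_u^{a,b,c}=\prod_{k=0}^{c-1}\prod_{i=0}^{a-1}u(i-k,-k).
\]
\end{lemma}

\begin{proof}
Let paths leave all the $A_k$ at time $0$, taking one step per unit time. At time $t$ they all lie on the line $y-x=b-t$, and the horizontal distance between two of them changes by at most one per step. So they are disjoint exactly when they keep their initial strict order from west to east. In particular, only $\sigma=\mathrm{id}$ contributes to the determinant.

A path $P_k\colon A_k\to B_k$ is specified by the points $(i-k,\,h_{ik}-k)$, $0\leq i<a$, from which it steps east, subject to $b\geq h_{0k}\geq\dots\geq h_{a-1,k}\geq0$. It leaves the $i$th of these points at time $i+b-h_{ik}$. The path $P_{k+1}$ starts one column west of $P_k$. It stays strictly west exactly when none of its east steps is earlier than the corresponding step of $P_k$, that is, when $h_{i,k+1}\leq h_{ik}$ for all $i$. Hence disjoint families correspond bijectively to diagrams $\pi=\{(i,j,k):0\leq j<h_{ik}\}$ in $\PP(a,b,c)$. By telescoping,
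\[
u(i-k,\,h_{ik}-k)=u(i-k,-k)\prod_{0\leq j<h_{ik}}w_u(i,j,k),
\]
so the family corresponding to $\pi$ has weight $N_u^{a,b,c}\,w_u(\pi)$.
\end{proof}

\section{Two steps at a time}

Put $Q=-p$, and define two step weightings by
\[
u(x,y)=\begin{cases}(-1)^y\,Q^{\lceil y/2\rceil}&\text{if $x$ is even},\\ (-1)^y&\text{if $x$ is odd},\end{cases}
\qquad\qquad v(x,y)=Q^y .
\]
The ratio $u(x,y+1)/u(x,y)$ is $p$ when $x$ and $y$ are both even, and is $-1$ otherwise. Thus $w_u$ is the $\bbZ_2\times\bbZ_2$ weighting at $q=r=s=-1$, while $w_v$ gives every box the weight $Q$.

\begin{lemma}
\label{lemma:blocks}
If the even indices are listed before the odd ones, in both rows and columns, then
\[
G_u^{2a,2b,2c}=\begin{bmatrix}G_v^{a,b,c}&0\\0&G_v^{a,b,c}\end{bmatrix}.
\]
\end{lemma}

\begin{proof}
Let $\epsilon,\delta\in\{0,1\}$. The $(2k+\epsilon,\,2l+\delta)$ entry on the left is the total weight of the paths
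\[
(-2k-\epsilon,\ 2b-2k-\epsilon)\longrightarrow(2a-2l-\delta,\ -2l-\delta).
\]
Such a path has $2a+2b$ steps, which we read in consecutive pairs. Each pair starts at a point $(x,y)$ with $x\equiv y\pmod 2$, and has three possible destinations:
\[
\begin{array}{lll}
\text{steps}&\text{destination}&\text{total weight}\\ \hline
SS&(x,\,y-2)&1\\
EE&(x+2,\,y)&u(x,y)\,u(x+1,y)=Q^{\lceil y/2\rceil}\\
ES\text{ or }SE\quad&(x+1,\,y-1)\quad&u(x,y)+u(x,y-1)=0.
\end{array}
\]
The last sum vanishes because $x$ and $y-1$ are not both even.

Group the paths by their positions at even times. The weight of a group is a product of entries of this table, so only the paths built from $SS$ and $EE$ remain. These preserve the parity of each coordinate, so there are none if $\epsilon\neq\delta$. If $\epsilon=\delta$, they are exactly the images of the paths $(-k,\,b-k)\to(a-l,\,-l)$ under the dilation
\[
(X,Y)\longmapsto(2X-\epsilon,\ 2Y-\epsilon).
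\]
Since $\lceil(2Y-\epsilon)/2\rceil=Y$, the $u$-weight of the image is the $v$-weight of the original path.
\end{proof}

\section{The partition function at $q=r=s=-1$}

\begin{theorem}[Young]
\label{thm:main}
For all nonnegative integers $a,b,c$,
\[
Z^{2a,2b,2c}(p,-1,-1,-1)=\bigl(Z^{a,b,c}(-p)\bigr)^2 .
\]
\end{theorem}

\begin{proof}
Using $u(x,y)\,u(x+1,y)=Q^{\lceil y/2\rceil}$ once more, we have
\[
N_u^{2a,2b,2c}=\prod_{k=0}^{2c-1}Q^{a\lceil -k/2\rceil}=\prod_{k=0}^{c-1}Q^{-2ak}=\bigl(N_v^{a,b,c}\bigr)^2 .
\]
Lemmas~\ref{lemma:det} and~\ref{lemma:blocks} therefore give
\[
Z^{2a,2b,2c}(p,-1,-1,-1)=\frac{\det G_u^{2a,2b,2c}}{N_u^{2a,2b,2c}}
=\left(\frac{\det G_v^{a,b,c}}{N_v^{a,b,c}}\right)^{2}=\bigl(Z^{a,b,c}(Q)\bigr)^2 .\qedhere
\]
\end{proof}

Along each coordinate axis, every second box has color $p$, starting with the origin. A diagram with $m$ boxes of that color therefore lies in $\PP(2m,2m,2m)$. So each coefficient in Theorem~\ref{thm:main} stabilizes as $a,b,c\to\infty$, and MacMahon's formula gives~\eqref{eqn:limit}.

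\section{Conclusions}

The two factors in Young's identity come from the even-numbered and the odd-numbered paths. Squishing gives information of another kind, namely the signed weight lying over each individual double dimer configuration, and our proof does not compute this. On the other hand, our proof extends with little change to any period and any height. We record the extension, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:roots}
Let $\zeta$ be a primitive $n$th root of unity, let $t_0,\dots,t_{n-1}$ be indeterminates, and put $Q=t_0\cdots t_{n-1}$. Let $w(i,j,k)$ be $\zeta t_m$ if $i-k\equiv j-k\equiv m\pmod n$, and $\zeta$ if $i\not\equiv j\pmod n$. Then
\[
\sum_{\pi\in\PP(na,nb,h)}w(\pi)=\prod_{\epsilon=0}^{n-1}Z^{a,b,c_\epsilon}(Q),
\qquad\text{where } c_\epsilon=\lceil (h-\epsilon)/n\rceil .
\]
\end{theorem}

\begin{proof}
We have $w=w_u$ for $u(x,y)=\zeta^y\,t_m^{\lceil(y-m)/n\rceil}$, where $m\in\{0,\dots,n-1\}$ is the residue of $x$ modulo $n$. Read the paths in runs of $n$ steps. The congruence $x\equiv y\pmod n$ holds at the two ends of a run and at none of its interior vertices. Hence replacing $SE$ by $ES$ inside a run multiplies the weight by $\zeta$. For $0<d<n$, the total weight of the runs with a given start and $d$ east steps is therefore a multiple of the Gaussian binomial coefficient
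\[
\prod_{i=1}^{d}\frac{1-\zeta^{n+1-i}}{1-\zeta^i}=0 .
\]
Only the runs $S^n$ and $E^n$ remain. The first has weight $1$. The second, at height $y$, has weight $D(y)=\prod_m t_m^{\lceil(y-m)/n\rceil}$.

Put $v_\epsilon(X,Y)=D(nY-\epsilon)=D(-\epsilon)\,Q^Y$, which induces the weight $Q$ on every box. Exactly $c_\epsilon$ of the indices $0,\dots,h-1$ are congruent to $\epsilon$ modulo $n$. After sorting the indices by residue, the dilations $(X,Y)\mapsto(nX-\epsilon,\,nY-\epsilon)$ show that $G_u^{na,nb,h}$ is block diagonal with blocks $G_{v_\epsilon}^{a,b,c_\epsilon}$. Moreover
\[
N_u^{na,nb,h}=\prod_{k=0}^{h-1}D(-k)^a=\prod_{\epsilon=0}^{n-1}N_{v_\epsilon}^{a,b,c_\epsilon},
\]
so Lemma~\ref{lemma:det} finishes the proof.
\end{proof}

Taking $n=2$, $t_0=-p$ and $t_1=-s$ shows that $s$ need not be specialized in Young's identity:
\[
Z^{2a,2b,2c}(p,-1,-1,s)=\bigl(Z^{a,b,c}(ps)\bigr)^2 .
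\]
When all the $t_m$ are equal, the weights depend only on $i-j$, and Theorem~\ref{thm:roots} reduces to an instance of Littlewood's factorization for a rectangular shape.

\section{Acknowledgements}

Theorem~\ref{thm:main}, and the idea of explaining it by a change of scale, are due to Young~\cite{Young}. The sorting of a determinant by residue classes is borrowed from the theory of Schur functions~\cite{Littlewood,Macdonald}. Eisenk\"olbl~\cite{Eisenkolbl} used nonintersecting paths, and vanishing blocks in the resulting matrices, for other signed counts of plane partitions. Multiplying path transitions over a full period is standard for periodically weighted tilings; see, for example, Berggren and Duits~\cite{BerggrenDuits}.

\end{document}
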